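\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathcal N}
\newcommand{\bx}{\mathbf x}
\newcommand{\bv}{\mathbf v}
\newcommand{\bz}{\mathbf z}
\newcommand{\tp}{\widetilde p}
\newcommand{\eps}{\varepsilon}

\title{\textbf{When Do Rivals Divide the Spoils Alike?\\ An Exact Condition for Team Contests}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Two managers split victory-contingent budgets among players who meet in pairwise battles. Kuang, Lu, and Zhu (2026) proved that, under majority rule and a curvature condition, there is exactly one pure equilibrium and both managers use the same shares in it. We replace their sufficient condition by an exact one. We allow any quota rule and assume neither smoothness nor concavity of the battle technologies. A pure equilibrium exists at all player costs if and only if an explicit inequality among hazard indices holds. Except under unanimity, it is then also unique among mixed equilibria. Under majority rule with Tullock exponents $\infty\ge r_1\ge\dots\ge r_{2N+1}>0$, the condition is that $r_1\le1$ or $r_2+\dots+r_{N+1}\le1$. With lottery battles, quota rules are the only monotone victory rules that always admit a pure equilibrium. Under our condition, common shares also survive when rewards are chosen as the contest unfolds.
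\end{abstract}

\section{Introduction}

A federation that promises its squad a championship bonus must decide how much each player will receive. The division determines how hard each player competes, and the rival federation faces the same decision. Kuang, Lu, and Zhu (2026), henceforth KLZ, found that the two sides choose identical shares, however unequal their budgets and players. They call this \emph{reward schedule alignment}. The common share of a battle is proportional to its \emph{salience}, which combines its sensitivity to incentives with its chance of being decisive.

Alignment can fail. Suppose that in a three-battle contest team $A$ is nearly sure of the third battle, so that it needs just one of the first two. If returns to rewards diminish slowly in those two battles, one serious attempt is better than two weak ones. KLZ exclude this by a curvature condition, which says that each player's odds of winning are concave in his effort. How much of that condition is needed?

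We answer this question exactly. We keep the assumptions that only relative effort matters and that an overwhelming effort advantage almost guarantees victory. We drop smoothness, continuity, and curvature, and let players randomize. Each side of each battle then has a \emph{hazard index} $\gamma$, which measures how fast the proportional effect of rewards on its losing probability declines. Every technology has $\gamma\ge-1$, and the technologies of KLZ have $\gamma\ge1$. When all battles share a technology, the exact requirement for a pure equilibrium at all costs is $\gamma\ge0$. When technologies differ, each team may have one negative index, provided that its other indices compensate. Theorem~\ref{thm:main} gives the precise inequality. It also establishes uniqueness among mixed strategies, which KLZ obtain only under a strict condition that excludes the lottery.

The theorem settles the whole Tullock family, including the all-pay auction. For example, a contest with one all-pay battle and two lottery battles has a unique, aligned equilibrium at all costs and budgets. With two all-pay battles and one lottery, there are costs at which one manager abandons a battle in every equilibrium.

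Necessity comes from the situation described above, in which a team needs one more win from the battles that remain in doubt. The harder part is to show that no other configuration imposes a further restriction. We split the second derivative of a team's winning probability into two terms, one for the narrowest defeats and one for defeats with one additional loss. A variance inequality signs the first, and the geometry of elementary symmetric polynomials signs the second.

Two further results address extensions proposed by KLZ. With lottery battles, or more discriminating Tullock battles, every monotone victory rule other than a quota rule lacks a pure equilibrium at some costs. Commitment, in contrast, can be dropped: under our condition, managers who set rewards after seeing earlier results still align, and the team-winning probabilities do not change.

The model and the salience formula are due to KLZ, who build on Fu, Lu, and Pan (2015). Allocation by closeness and pivotality appears earlier in work on campaigns (Snyder, 1989; Str\"omberg, 2008). Fan, Kuang, and Lu (2026) and Kuang and Lu (2026) study two individuals who buy effort in identical battles, and the former obtain sharp bounds on the Tullock exponent. In that model total spending is a choice, so the bounds answer a different question. Our dynamic result is related to the even-split theorem of Klumpp, Konrad, and Solomon (2019) for identical sequential battles.

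Two mathematical ideas are borrowed. Our index is a convexity index in the sense of Debreu and Koopmans (1982) and Crouzeix and Lindberg (1986), and our inequality has the form of their criterion for a separable sum to be quasiconcave. What is new is that this criterion governs the nonseparable probability of reaching a quota. The Hessian signature that we use is familiar from the theory of Lorentzian polynomials (Br\"and\'en and Huh, 2020).

Section~\ref{sec:model} describes the game, and Section~\ref{sec:eq} states and proves the characterization. Section~\ref{sec:disc} treats specialization, other victory rules, and commitment. Section~\ref{sec:end} lists what remains open. Proofs of the supporting lemmas are in the Appendix.

\section{Model}\label{sec:model}

Teams $A$ and $B$ meet in battles $t\in\N=\{1,\dots,n\}$, where $n\ge2$. We write $i$ for a team and $j$ for its rival. Each team has a different risk-neutral player in each battle, with constant marginal effort cost $c_{it}>0$. Given efforts, battle outcomes are independent.

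A \emph{victory rule} lists the sets of battles with which $A$ wins the contest; otherwise $B$ wins. We require that supersets of winning sets win and that every battle belongs to some minimal winning set. Under a \emph{quota rule}, team $i$ wins when it takes at least $m_i\ge1$ battles, where $m_A+m_B=n+1$. Majority rule has $n=2N+1$ and $m_A=m_B=N+1$. Unanimity is the case in which one quota equals $n$ and the other equals one.

Manager $i$ has a budget $W_i>0$ and maximizes her team's winning probability. The managers simultaneously announce allocations $\bv_i\ge0$ with $\sum_tv_{it}=W_i$. The players observe both allocations and choose efforts simultaneously, possibly by independent randomization. Team $i$'s player in battle $t$ earns $v_{it}\mathbf 1\{i\text{ wins}\}-c_{it}e_{it}$.

\subsection{Contest Technology}

Let $\tp_{At}(e_A,e_B)=1-\tp_{Bt}(e_A,e_B)$ be the probability that $A$ wins battle $t$. The following assumption is maintained throughout.

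\begin{assumption}\label{ass}
For each $t$ there is a nondecreasing $G_t:[0,\infty]\to[0,1]$ such that $\tp_{At}(e_A,e_B)=G_t(e_A/e_B)$ for $(e_A,e_B)\ne(0,0)$. It satisfies $G_t(0)=\lim_{x\to0}G_t(x)=0$ and $G_t(\infty)=\lim_{x\to\infty}G_t(x)=1$. Also, $\tp_{At}(0,0)=1/2$.
\end{assumption}

Consider battle $t$ alone, with stakes $s_A,s_B>0$ and payoffs $s_i\tp_{it}-c_{it}e_i$. Although $G_t$ may jump or be flat, the equilibrium winning probabilities are always well behaved.

\begin{lemma}[Reduced form]\label{lem:rf}
The single battle has an equilibrium in mixed strategies. In every equilibrium, player $i$ wins with probability $P_{it}(x)$, where $x=s_ic_{jt}/(s_jc_{it})$ and the function $P_{it}$ depends only on $G_t$. Moreover:
\begin{enumerate}
\item[(i)] $P_{it}$ is concave, has limits $0$ at $0$ and $1$ at $\infty$, and has a positive, locally Lipschitz derivative on $(0,\infty)$. Also, $P_{Bt}(x)=1-P_{At}(1/x)$.
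\item[(ii)] Player $i$'s equilibrium payoff is $s_i[P_{it}(x)-xP_{it}'(x)]$.
\item[(iii)] Every concave function that lies above $G_t$ also lies above $P_{At}$, and symmetrically for $B$. In particular, $P_{At}=G_t$ if each $\tp_{it}$ is concave in own effort.
\end{enumerate}
\end{lemma}

We set $P_{it}(0)=0$ and $P_{it}(\infty)=1$.

\begin{definition}[Hazard index]
Let $\mu_{it}=(1-P_{it})/P_{it}'$ be the reciprocal of the hazard rate of $P_{it}$. The \textbf{hazard index} of team $i$ in battle $t$ is
\[
\gamma_{it}=\operatorname*{ess\,inf}_{x>0}\ \mu_{it}'(x).
\]
\end{definition}

The function $\mu$ is locally Lipschitz and $\mu'=-1-(1-P)P''/(P')^2$ almost everywhere. Hence $\gamma_{it}\ge-1$. The index does not depend on costs, budgets, or a multiplicative bias in effort. For another description, put
\[
\zeta_\gamma(p)=\int_0^p(1-u)^{-1-\gamma}\,du .
\]
The function $Z=\zeta_\gamma\circ P$ has $Z'=(1-P)^{-\gamma}/\mu$, so $(\log Z')'=(\gamma-\mu')/\mu$ almost everywhere. Therefore
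\begin{equation}\label{eq:index}
\zeta_\gamma\circ P_{it}\text{ is concave}\iff\gamma\le\gamma_{it}.
\end{equation}

KLZ write the odds $G_t/(1-G_t)$ as $\exp\ell_t(\log x)$ and assume $|\ell_t''|\le\ell_t'(1-\ell_t')$. Differentiating twice shows that this is concavity of each player's odds in his own effort. Concave odds give a concave winning probability, so $P_{At}=G_t$. Since $\zeta_1(p)=p/(1-p)$, all their indices are at least one.

\paragraph{Leading example (power form).}
Let $G_t(x)=x^{r_t}/(1+x^{r_t})$, with $r_t=\infty$ denoting the all-pay auction. Then
\begin{equation}\label{eq:tullock}
\gamma_{it}=1/r_t\quad\text{if }r_t\le1,\qquad\gamma_{it}=-1\quad\text{if }1<r_t\le\infty .
\end{equation}
For $r\le1$, we have $P=G$ and $\mu'(x)=[1+(1-r)x^{-r}]/r$, which gives the first formula. For $r>1$, it is known that a player has equilibrium payoff zero at some ratio $x_0$. If $1<r\le2$, this happens in the pure equilibrium at $x_0^r=r-1$ (see Nti, 1999). If $2<r\le\infty$, it happens at $x_0=1$, where rents are fully dissipated (Hillman and Riley, 1989; Alcalde and Dahm, 2010; Ewerhart, 2015). Lemma~\ref{lem:rf}(ii) then gives $P(x_0)=x_0P'(x_0)$. By concavity, $P$ is linear on $[0,x_0]$, and there $\mu'=-1$.

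\subsection{Preliminaries}

The \emph{pivotality} $\theta(t)$ is the probability that the other results leave battle $t$ decisive. For either team, it is the derivative of the team's winning probability with respect to its probability of winning battle $t$. It is positive if all battle probabilities lie in $(0,1)$.

Suppose all rewards are positive. Given play elsewhere, the stakes in battle $t$ are $\theta(t)v_{At}$ and $\theta(t)v_{Bt}$. If $\theta(t)=0$, neither player exerts effort and the battle is a coin toss. Otherwise Lemma~\ref{lem:rf} applies. In any effort equilibrium, all battle probabilities are thus interior, and so all pivotalities are positive. As in Fu, Lu, and Pan (2015), the common factor cancels, and $A$ wins battle $t$ with probability
\begin{equation}\label{eq:p}
p_{At}(v_{At},v_{Bt})=P_{At}(\rho_tv_{At}/v_{Bt}),\qquad\rho_t=c_{Bt}/c_{At}.
\end{equation}
An effort equilibrium exists: compute the pivotalities from \eqref{eq:p} and play a single-battle equilibrium at the resulting stakes.

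Following KLZ, we complete the allocation game by using \eqref{eq:p} when exactly one reward is zero and by setting $p_{At}(0,0)=1/2$. From now on, equilibrium refers to this constant-sum game between the managers.

\section{Equilibrium Characterization}\label{sec:eq}

We first identify the only candidate for a pure equilibrium. We then state when it is an equilibrium, and reduce the proof to one property of the winning probability.

\subsection{Reward Schedule Alignment}

Let $k=W_B/W_A$ and $x_t^*=\rho_t/k$. Let $\theta^*(t)$ be the pivotality when $A$ wins each battle $s$ with probability $P_{As}(x_s^*)$. The \emph{salience} of battle $t$ and the \emph{salience profile} are
\begin{equation}\label{eq:sal}
S_t=\theta^*(t)\,x_t^*P_{At}'(x_t^*)>0,\qquad v_{it}^*=W_i\frac{S_t}{\sum_sS_s}.
\end{equation}
Because $xP_{At}'(x)=x^{-1}P_{Bt}'(1/x)$, salience is the same from either team's viewpoint. The factor $xP'$ is the elasticity of the odds times $P(1-P)$, so \eqref{eq:sal} is KLZ's formula. The next result adapts their argument to our setting.

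\begin{proposition}\label{pro:align}
Under any victory rule, a pure equilibrium must be the salience profile.
\end{proposition}

\begin{proof}
By funding every battle, a manager secures a positive chance of victory. Both teams therefore win with positive probability in equilibrium, so some battle $s$ has an uncertain outcome and positive pivotality. If only one manager funded a battle $t$, she could move half of that reward to $s$. She would still win $t$ surely and would be more likely to win $s$, a contradiction.

Every battle is thus uncertain, and every pivotality is positive. If neither manager funded $t$, moving $\eps$ to it from a funded battle would yield a gain tending to $\theta(t)/2>0$ as $\eps\to0$. Hence all rewards are positive. With $x_t=\rho_tv_{At}/v_{Bt}$, the first-order conditions are
\[
\lambda_Av_{At}=\theta(t)\,x_tP_{At}'(x_t)=\lambda_Bv_{Bt}
\]
for multipliers $\lambda_A,\lambda_B>0$. So $v_{Bt}/v_{At}$ is constant in $t$ and must equal $k$. It follows that $x_t=x_t^*$ and that both allocations are proportional to $(S_t)$.
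\end{proof}

\subsection{Main Results}

\begin{definition}[Hazard condition]
Under a quota rule, the \textbf{hazard condition} holds if, for each team $i$ and each set $T$ of $m_j$ battles,
\begin{equation}\label{eq:H}
\sum_{t\in T}\gamma_{it}\xi_t^2\ge0\qquad\text{for all }\xi\in\mathbb R^T\text{ with }\sum_{t\in T}\xi_t=0 .
\end{equation}
\end{definition}

The condition is easy to check. It places no restriction on team $i$ if $m_j=1$. Otherwise, order that team's indices as $\gamma_{(1)}\le\dots\le\gamma_{(n)}$. Then \eqref{eq:H} holds for all $T$ exactly when
\begin{equation}\label{eq:H2}
\gamma_{(1)}\ge0,\qquad\text{or}\qquad\gamma_{(1)}<0<\gamma_{(2)}\ \text{ and }\ \sum_{l=1}^{m_j}\frac1{\gamma_{(l)}}\le0 .
\end{equation}
To see this, suppose that battle 1 has a negative index. Vectors with two nonzero entries show that all other indices must be positive. For $T\ni1$ and given $\xi_1$, the Cauchy--Schwarz inequality shows that the minimum of the sum in \eqref{eq:H} is $\xi_1^2[\gamma_{i1}+(\sum_{t\in T\setminus\{1\}}1/\gamma_{it})^{-1}]$. This is smallest when $T$ consists of the lowest indices, which gives \eqref{eq:H2}.

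\begin{theorem}[Exact condition for alignment]\label{thm:main}
Fix a quota rule, technologies satisfying Assumption~\ref{ass}, and budgets $W_A,W_B>0$.
\begin{enumerate}
\item[(i)] If the hazard condition holds, then at every cost profile the salience profile \eqref{eq:sal} is the unique pure equilibrium. If in addition $m_A,m_B\ge2$, it is the only Nash equilibrium, pure or mixed.
\item[(ii)] If the hazard condition fails, there is a nonempty open set of cost profiles at which no pure equilibrium exists.
\end{enumerate}
\end{theorem}

Theorem 1 of KLZ is contained in the case of majority rule with all indices at least one. The next two statements follow from \eqref{eq:H2}, together with Lemma~\ref{lem:rf}(iii) and \eqref{eq:tullock} respectively.

\begin{corollary}[Common technology]\label{cor:common}
Suppose $m_A,m_B\ge2$ and all battles have the same technology. A pure equilibrium exists at all costs if and only if both reduced forms have nonincreasing hazard rates. For a technology that is concave in each player's own effort, this means that each player's losing probability is log-convex in his own effort.
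\end{corollary}

\begin{corollary}[All Tullock exponents]
Under majority rule with exponents $\infty\ge r_1\ge\dots\ge r_{2N+1}>0$, a pure equilibrium exists at all costs if and only if
\[
r_1\le1\qquad\text{or}\qquad r_2+\dots+r_{N+1}\le1 .
\]
In that case it is the only Nash equilibrium.
\end{corollary}

A smooth family separates the three levels $-1$, $0$, and $1$ of the index. For $a>0$, let every battle use the symmetric technology
\[
G(x)=\frac{x(a+x)}{1+2ax+x^2}.
\]
The second derivative of $G$ has the sign of $1-2a^2-3ax-3x^2-ax^3$, so $G$ is concave exactly when $a^2\ge1/2$. Assume this. The derivative of the hazard rate has the sign of
\[
2-3a^2-4a^3x-(2+4a^2)x^2-4ax^3-a^2x^4 .
\]
By Corollary~\ref{cor:common}, the majority contest has a pure equilibrium at all costs exactly when $a^2\ge2/3$. The odds have second derivative $2(1-a^2)/(1+ax)^3$, so KLZ's condition requires $a\ge1$. Thus their condition is not necessary, and concavity in effort is not sufficient.

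\subsection{Proof of Theorem~\ref{thm:main}}

For $\bx\in[0,\infty)^n$, let $F_i(\bx)$ be team $i$'s winning probability when it wins each battle $t$ with probability $P_{it}(x_t)$. We argue for $A$; the argument for $B$ is symmetric.

Against $\bv_B^*$, a reward vector $\bv_A$ produces the ratios $x_t=x_t^*v_{At}/v_{At}^*$. Since $x_t^*\partial_tF_A(\bx^*)=S_t$,
\[
\nabla F_A(\bx^*)\cdot(\bx-\bx^*)=\frac{\sum_sS_s}{W_A}\Bigl(\sum_tv_{At}-W_A\Bigr).
\]
Manager $A$'s problem is therefore to maximize $F_A$ over
\begin{equation}\label{eq:budget}
\{\bx\ge0:\ \nabla F_A(\bx^*)\cdot(\bx-\bx^*)=0\}.
\end{equation}
This holds under any victory rule. The following result is proved in Section~\ref{sec:pc}.

\begin{theorem}[Pseudoconcavity]\label{thm:pc}
Suppose the hazard condition holds. For all $\bx^*\in(0,\infty)^n$ and $\bx\in[0,\infty)^n$,
\[
\nabla F_i(\bx^*)\cdot(\bx-\bx^*)\le0\quad\Longrightarrow\quad F_i(\bx)\le F_i(\bx^*).
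\]
The last inequality is strict if $m_i\ge2$ and $\bx\ne\bx^*$.
\end{theorem}

\noindent\textbf{Existence and uniqueness.}
By Theorem~\ref{thm:pc} and \eqref{eq:budget}, the allocations in \eqref{eq:sal} are mutual best responses. Proposition~\ref{pro:align} excludes other pure equilibria. If $m_A,m_B\ge2$, then $\bv_i^*$ is the only best response to $\bv_j^*$. Equilibria of a constant-sum game are interchangeable, so any mixed equilibrium strategy of manager $i$ is a best response to $\bv_j^*$. It therefore puts probability one on $\bv_i^*$. This proves (i).

\medskip
\noindent\textbf{Necessity.}
We begin with a fact that holds for every victory rule.

\begin{lemma}\label{lem:qc}
If a pure equilibrium exists at all costs, then $F_A$ and $F_B$ are quasiconcave on $(0,\infty)^n$. So are the functions obtained from them by fixing the outcomes of some battles.
\end{lemma}

\begin{proof}
As costs vary, $\bx^*$ ranges over $(0,\infty)^n$. By Proposition~\ref{pro:align}, each $\bx^*$ maximizes $F_A$ over \eqref{eq:budget}. By monotonicity, it also does so over all $\bx\ge0$ with $\nabla F_A(\bx^*)\cdot(\bx-\bx^*)\le0$. If $\bx^*$ lies on a segment, at least one endpoint satisfies this inequality. Hence $F_A$ is quasiconcave. Fixing an outcome amounts to sending a coordinate to $0$ or $\infty$, and pointwise limits preserve quasiconcavity.
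\end{proof}

Suppose a pure equilibrium exists at all costs. Take a set $T$ of $m_B$ battles and let $A$ win the other $m_A-1$. By Lemma~\ref{lem:qc}, $1-\prod_{t\in T}(1-P_{At}(x_t))$ is quasiconcave. Hence so is $\sum_{t\in T}y_t(x_t)$, where $y_t=-\log(1-P_{At})$ has derivative $1/\mu_{At}$.

Choose points $x_t$ at which $\mu_{At}$ is differentiable, and let $\sum_T\xi_t=0$. Replacing each $x_t$ by $x_t+\tau\mu_{At}(x_t)\xi_t$ changes $\sum_Ty_t$ by
\[
-\frac{\tau^2}2\sum_{t\in T}\mu_{At}'(x_t)\xi_t^2+o(\tau^2).
\]
A quasiconcave function has no strict local minimum along a line, so $\sum_T\mu_{At}'(x_t)\xi_t^2\ge0$. For any $\eps>0$ we can choose the points so that $\mu_{At}'(x_t)<\gamma_{At}+\eps$. This yields \eqref{eq:H}.

Thus, if the hazard condition fails, there are costs at which some manager gains strictly by deviating from the salience profile. That profile is interior and continuous in costs, so the same deviation is profitable at nearby costs. Proposition~\ref{pro:align} now gives (ii).\hfill$\square$

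\subsection{Proof of Pseudoconcavity}\label{sec:pc}

We prove Theorem~\ref{thm:pc} for team $A$. Write $\gamma_t=\gamma_{At}$ and $m=m_B$. Let $L$ be the random set of battles that $A$ loses, so that $A$ is defeated when $|L|\ge m$. Let $p_t=1-q_t$ be its probability of winning battle $t$.

We use the coordinates $z_t=\zeta_{\gamma_t}(p_t)$ for $p_t\in[0,1)$. They range over a box. Let $\Psi(\bz)=\Pr(|L|<m)$. This function is smooth, has positive partial derivatives in the interior of the box, and involves the technologies only through their indices.

\paragraph{Two derivatives.}
Move from an interior point along a line with direction $\mathbf d\ne0$, and let dots denote derivatives along it. Put $\xi_t=q_t^{\gamma_t}d_t$ and $\xi(L)=\sum_{t\in L}\xi_t$. Since $dq_t/dz_t=-q_t^{1+\gamma_t}$,
\[
\dot q_t=-q_t\xi_t,\qquad\ddot q_t=(1+\gamma_t)q_t\xi_t^2 .
\]
The probability of defeat, $\Lambda=1-\Psi$, is affine in each $q_t$. For $s\ne t$,
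\begin{align*}
q_t\frac{\partial\Lambda}{\partial q_t}&=\Pr(t\in L,\ |L|=m),\\
q_sq_t\frac{\partial^2\Lambda}{\partial q_s\partial q_t}&=\Pr(s,t\in L,\ |L|=m)-\Pr(s,t\in L,\ |L|=m+1).
\end{align*}
The chain rule gives $\dot\Psi=\E[\xi(L)\mathbf 1_{|L|=m}]$ and
\begin{equation}\label{eq:second}
\ddot\Psi=-\E\Bigl[\Bigl(\xi(L)^2+\sum_{t\in L}\gamma_t\xi_t^2\Bigr)\mathbf 1_{|L|=m}\Bigr]
+\E\Bigl[\sum_{\substack{s,t\in L\\ s\ne t}}\xi_s\xi_t\,\mathbf 1_{|L|=m+1}\Bigr],
\end{equation}
where the last sum is over ordered pairs. We sign both terms at points where $\dot\Psi=0$.

Let $\phi_t=q_t/p_t$, let $\Pi=\prod_tp_t$, and let $\sigma_d$ be the elementary symmetric polynomial of degree $d$. Then $\Pr(L=T)=\Pi\prod_{t\in T}\phi_t$ and $\Pr(|L|=d)=\Pi\,\sigma_d(\phi)$.

\paragraph{The narrowest defeats.}
Let $\E_m$ and $\Pr_m$ be conditional on $|L|=m$, and put $\pi_t=\Pr_m(t\in L)$.

\begin{lemma}\label{lem:var}
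Suppose all $\gamma_t\ge-1$ and \eqref{eq:H} holds for every set of $m$ battles. If $\E_m\xi(L)=0$, then
\[
\E_m[\xi(L)^2]+\sum_t\pi_t\gamma_t\xi_t^2\ge0 .
\]
\end{lemma}

\begin{proof}
If $m=1$, the expression is $\sum_t\pi_t(1+\gamma_t)\xi_t^2$. If $m=n$, the claim is \eqref{eq:H}. It is also immediate if no index is negative. By \eqref{eq:H2}, we may therefore assume that $1<m<n$, that $\gamma_1=-a$ with $0<a\le1$, that the other indices are positive, and that
\begin{equation}\label{eq:recip}
\sum_{t\in T\setminus\{1\}}\frac1{\gamma_t}\le\frac1a\qquad\text{whenever }1\in T\text{ and }|T|=m .
\end{equation}
For $t\ne1$, let $u_t=\Pr_m(t\in L\mid1\in L)$. Writing $b_d$ for $\sigma_d$ of the variables other than $\phi_1$ and $\phi_t$, direct expansion gives
\[
\sigma_m(\phi)^2\,\pi_1(\pi_t-u_t)=\phi_1\phi_t\,(b_{m-1}^2-b_{m-2}b_m).
\]
The right side is nonnegative by Newton's inequalities, so $u_t\le\pi_t$.

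Now $\xi_1=C-R$, where $C=\E_m[\xi(L)\mid1\in L]$ and $R=\sum_{t\ne1}u_t\xi_t$. Since $\xi(L)$ has mean zero, $\pi_1C=\E_m[\xi(L)(\mathbf 1_{1\in L}-\pi_1)]$. The Cauchy--Schwarz inequality gives
\[
\frac{\pi_1C^2}{1-\pi_1}\le\E_m[\xi(L)^2].
\]
Averaging \eqref{eq:recip} over $T=L$, conditional on $1\in L$, gives $\sum_{t\ne1}u_t/\gamma_t\le1/a$. Hence
\[
R^2\le\Bigl(\sum_{t\ne1}\frac{u_t}{\gamma_t}\Bigr)\Bigl(\sum_{t\ne1}u_t\gamma_t\xi_t^2\Bigr)\le\frac1a\sum_{t\ne1}\pi_t\gamma_t\xi_t^2 .
\]
Finally, $(C-R)^2\le C^2/(1-\pi_1)+R^2/\pi_1$. Combining the three bounds,
\[
a\pi_1\xi_1^2\le a\,\E_m[\xi(L)^2]+\sum_{t\ne1}\pi_t\gamma_t\xi_t^2 .
\]
The claim follows because $a\le1$.
\end{proof}

\paragraph{Defeats with one additional loss.}

\begin{lemma}\label{lem:sig}
For $2\le d\le n$ and $\phi\in(0,\infty)^n$, the Hessian of $\sigma_d$ at $\phi$ has one positive eigenvalue and $n-1$ negative eigenvalues.
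\end{lemma}

Suppose $m<n$, that is, $m_A\ge2$. Let $H$ be the Hessian of $\sigma_{m+1}$ at $\phi$, and put $w_t=\phi_t\xi_t$, so that $w\ne0$. The second term of \eqref{eq:second} equals $\Pi\,w^\top Hw$, while $\dot\Psi=\Pi\,\nabla\sigma_m\cdot w$. Differentiating the identity $\sum_s\partial_s\sigma_{m+1}=(n-m)\sigma_m$ gives
\[
H\mathbf 1=(n-m)\nabla\sigma_m .
\]
Thus $\dot\Psi=0$ means $w^\top H\mathbf 1=0$. Since $\mathbf 1^\top H\mathbf 1>0$, Lemma~\ref{lem:sig} implies $w^\top Hw<0$. With Lemma~\ref{lem:var}, we conclude that at interior points
\begin{equation}\label{eq:cross}
\dot\Psi=0\quad\Longrightarrow\quad\ddot\Psi<0 .
\end{equation}

\paragraph{From local to global.}
Let $\bz^*$ be interior, and let $\bz\ne\bz^*$ be a point of the box with $\nabla\Psi(\bz^*)\cdot(\bz-\bz^*)\le0$. Put $\psi(\tau)=\Psi(\bz^*+\tau(\bz-\bz^*))$. If $m<n$, then \eqref{eq:cross} applies on $[0,1)$. So $\psi'$ is negative just to the right of zero. At a first zero of $\psi'$ in $(0,1)$ we would have $\psi''\ge0$, contrary to \eqref{eq:cross}. Hence $\Psi(\bz)<\Psi(\bz^*)$.

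If $m=n$, the second term of \eqref{eq:second} vanishes. Define $\Psi_\eps$ with indices $\gamma_t+\eps$; its box contains the original one. The first term is now strictly negative when $\dot\Psi_\eps=0$, so the preceding argument applies to $\Psi_\eps$. For $0<\lambda<1$ we have $\nabla\Psi(\bz^*)\cdot(\lambda\bz-\bz^*)<0$. The same holds for $\Psi_\eps$ when $\eps$ is small, so $\Psi_\eps(\lambda\bz)<\Psi_\eps(\bz^*)$. Letting $\eps\to0$ and then $\lambda\to1$ gives $\Psi(\bz)\le\Psi(\bz^*)$.

To return to $F_A$, let $Z_t=\zeta_{\gamma_t}\circ P_{At}$. This function is strictly increasing, and it is concave by \eqref{eq:index}. With $z_t=Z_t(x_t)$ and $z_t^*=Z_t(x_t^*)$, we have $F_A(\bx)=\Psi(\bz)$ and
\[
\nabla\Psi(\bz^*)\cdot(\bz-\bz^*)\le\sum_t\partial_t\Psi(\bz^*)Z_t'(x_t^*)(x_t-x_t^*)=\nabla F_A(\bx^*)\cdot(\bx-\bx^*).
\]
Theorem~\ref{thm:pc} follows.\hfill$\square$

\section{Discussion}\label{sec:disc}

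We examine in turn the roles of the hazard condition, the victory rule, and commitment.

\subsection{The Role of the Hazard Condition}

When the condition fails, specialization can replace alignment. Take majority rule with three battles, $W_A=W_B=11$, and $(\rho_1,\rho_2,\rho_3)=(\frac12,\frac12,9)$. Battle 3 is a lottery. Battles 1 and 2 are all-pay auctions, for which $P(x)=x/2$ if $x\le1$ and $P(x)=1-1/(2x)$ if $x\ge1$ (Hillman and Riley, 1989). We claim that the following is an equilibrium of the completed game: $B$ chooses $(5,5,1)$, and $A$ chooses $(10,0,1)$ or $(0,10,1)$ with equal probability.

Against $(5,5,1)$, an allocation $(a_1,a_2,a_3)$ gives $p_1+p_2\le(11-a_3)/20$ and $p_3=9a_3/(1+9a_3)$. Team $A$ wins with probability $p_3(p_1+p_2)+(1-2p_3)p_1p_2$. If $p_3\le1/2$, this is at most $(p_1+p_2)/2\le11/40$. Otherwise it is at most
\[
\frac9{20}\cdot\frac{a_3(11-a_3)}{1+9a_3}\le\frac9{20},
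\]
and $9/20$ is attained only at $A$'s two stated allocations. Against $A$'s mixture, an allocation $(b_1,b_2,b_3)$ leaves $A$ a winning probability of at least
\[
\Bigl(1-\frac{b_1+b_2}{20}\Bigr)\frac9{9+b_3}=\frac9{20},
\]
because $P(5/b)\ge1-b/10$. This proves the claim.

By interchangeability, $A$ leaves a battle unfunded in every equilibrium. The salience profile would give battle probabilities $(\frac14,\frac14,\frac9{10})$ and a winning probability of $2/5$, so it also mispredicts the value of the game.

\subsection{The Role of the Victory Rule}

Proposition~\ref{pro:align} holds for every victory rule, but existence does not.

\begin{theorem}\label{thm:rules}
Suppose there is a constant $K$ with $\tp_{it}\le Ke_{it}/e_{jt}$ for all $i$, $t$, and positive efforts, as holds for Tullock exponents $r_t\ge1$. Fix any victory rule and budgets. A pure equilibrium exists at all costs if and only if the rule is a quota rule and the hazard condition holds.
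\end{theorem}

The proof rests on the following combinatorial fact.

\begin{lemma}\label{lem:rule}
Suppose the victory rule is not a quota rule. Then the outcomes of all but three battles, say $1,2,3$, can be fixed so that one of the teams wins exactly when it takes battle 1 or both battles 2 and 3.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rules}]
Theorem~\ref{thm:main} covers quota rules. Suppose another rule has a pure equilibrium at all costs. By Lemmas~\ref{lem:qc} and~\ref{lem:rule}, for one team $i$ the function
\[
g(x_1,x_2,x_3)=P_{i1}(x_1)+(1-P_{i1}(x_1))P_{i2}(x_2)P_{i3}(x_3)
\]
is quasiconcave. Lemma~\ref{lem:rf}(i) and (iii) show that $\kappa_t=\lim_{x\to0}P_{it}(x)/x$ exists and lies in $(0,K]$. Hence
\[
\lim_{\eps\to0}\eps^{-2}g(\eps^2u,\eps w,\eps w)=\kappa_1u+\kappa_2\kappa_3w^2
\]
is quasiconcave in $(u,w)\in(0,\infty)^2$. But along the line $u=1-2\kappa_2\kappa_3\tau/\kappa_1$, $w=1+\tau$, it has a strict minimum at $\tau=0$, a contradiction.
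\end{proof}

\subsection{The Role of Commitment}

Return to a quota rule, and let the battles be played in a fixed sequence of clusters. Before each cluster, the managers observe all earlier rewards and results. They then simultaneously assign rewards to that cluster's players from their remaining funds. The last cluster receives whatever is left, and a reward once assigned is final. The two players in a battle still share one pivotality, so we continue to evaluate battles by the completed reduced form \eqref{eq:p}. At an undecided history, the remaining battles, quotas, and funds define a \emph{residual contest}.

\begin{proposition}\label{pro:dyn}
Under the hazard condition, this game has a subgame-perfect equilibrium in which, whenever both remaining funds are positive, the managers give the current battles their rewards in the salience profile of the residual contest. On the equilibrium path, every battle played has reward ratio $k$. In every Nash equilibrium, the team-winning probabilities equal those under commitment.
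\end{proposition}

Early results thus change the size of later rewards, but they change both teams' rewards in the same proportion.

\section{Concluding Remarks}\label{sec:end}

Under a quota rule, the hazard condition is exactly what is needed for an aligned pure equilibrium to exist at all costs. It uses one number for each side of each battle, and it applies whether or not the players randomize.

Three questions remain. First, when the condition fails, a pure equilibrium may still exist at particular costs; we describe neither those costs nor the mixed equilibria in general. Second, Theorem~\ref{thm:rules} does not cover technologies with infinite slope at zero, such as Tullock exponents below one. Third, all our arguments rely on battles being decided by relative effort alone.

\appendix
\begin{center}{\LARGE Appendix}\end{center}

\section{Proofs for Section~\ref{sec:model}}

\subsection*{Proof of Lemma~\ref{lem:rf}}

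Drop $t$, write $\tp=\tp_A$, and put $\alpha=c_A/s_A$ and $\beta=c_B/s_B$. As is standard for two-player contests (see Ewerhart, 2017), the battle has the same equilibria as the zero-sum game in which $A$ receives $U=\tp-\alpha e_A+\beta e_B$. Fix $M>\max\{1/\alpha,1/\beta\}$. Every effort of at least $M$ is strictly worse than zero effort.

\emph{Existence.} Define $\tp^+$ and $\tp^-$ by replacing $G$ on $(0,\infty)$ by its right and left limits, and by setting $\tp^+(0,0)=1$ and $\tp^-(0,0)=0$. The resulting payoffs $U^+\ge U^-$ are upper and lower semicontinuous, respectively. For a bounded upper semicontinuous payoff on $[0,M]^2$, the minimax theorem of Fan (1953) gives, over mixed strategies,
\[
\max_{\nu_A}\inf_{\nu_B}U^+=\inf_{\nu_B}\max_{\nu_A}U^+=:V .
\]
Let $\nu_A$ attain the maximum on the left. Let $\nu_B$ minimize the lower semicontinuous function $\sup_{e_A\le M}U^-(e_A,\cdot)$. Then $U^+(\nu_A,e_B)\ge V\ge U^-(e_A,\nu_B)$ for all efforts in $[0,M]$. For $\eps>0$, Assumption~\ref{ass} implies
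\[
\tp^+(e_A,e_B+\eps)\le\tp(e_A,e_B)\le\tp^-(e_A+\eps,e_B).
\]
Letting $\eps\to0$ gives $U(\nu_A,e_B)\ge V\ge U(e_A,\nu_B)$ for efforts below $M$. Larger efforts are dominated, so $(\nu_A,\nu_B)$ is an equilibrium.

\emph{Mean efforts.} Take any equilibrium, with mean efforts $a,b$ and winning probability $p$ for $A$. For $\lambda>0$, let $g(\lambda)=\E\,\tp(\lambda e_A,e_B)=\E\,\tp(e_A,e_B/\lambda)$. Neither player gains by rescaling his effort, so
\[
\beta b\,(\lambda-1)/\lambda\le g(\lambda)-p\le\alpha a\,(\lambda-1).
\]
Letting $\lambda\to1$ from both sides gives $\alpha a=\beta b=:\delta$. (For pure equilibria this proportionality is well known; see Baik, 2004.) Zero effort by both players is not an equilibrium, so $\delta>0$ and $a/b=\beta/\alpha=:x$.

Put $X=e_A/b$ and $Y=e_B/b$, which have means $x$ and $1$. Let $X',Y'\ge0$ be independent random efforts with $\E X'<\infty$ and $\E Y'=1$. The deviations to $bX'$ and $bY'$ are unprofitable, so
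\begin{equation}\label{eq:dev}
\E\,\tp(X',Y)\le p+\frac\delta x(\E X'-x),\qquad\E\,\tp(X,Y')\ge p .
\end{equation}

\emph{Concavity.} Take a second equilibrium, at any stakes and costs, with corresponding objects $x',p',X',Y'$. Apply the second inequality of \eqref{eq:dev} to this equilibrium and the first to the original one:
\begin{equation}\label{eq:support}
p'\le\E\,\tp(X',Y)\le p+\frac\delta x(x'-x).
\end{equation}
If $x'=x$, this and the reverse comparison give $p'=p$. So $p$ is a function $P_A(x)$. By \eqref{eq:support}, $P_A$ lies below a line of positive slope through each point of its graph. It is therefore concave and strictly increasing. By symmetry, so is $P_B$, and $P_A(x)=1-P_B(1/x)$.

\emph{Regularity.} For one-sided derivatives, concavity of $P_B$ gives
\[
P_A'(x+)=x^{-2}P_B'(x^{-1}-)\ge x^{-2}P_B'(x^{-1}+)=P_A'(x-).
\]
Concavity of $P_A$ gives the reverse inequality. Thus $P_A$ is differentiable, and $P_A'(x)=\delta/x>0$ by \eqref{eq:support}. Player $A$ earns $s_A(p-\delta)$, which proves (ii). Since $P_A'$ is nonincreasing and $x^2P_A'(x)=P_B'(1/x)$ is nondecreasing, $(x/x')^2P_A'(x)\le P_A'(x')\le P_A'(x)$ for $x<x'$. So $P_A'$ is locally Lipschitz.

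Finally, $Y'\equiv1$ in \eqref{eq:dev} gives $P_A(x)\le\E\,G(X)$. Markov's inequality yields $P_A(x)\le G(\sqrt x)+\sqrt x$, which tends to zero with $x$. The same bound for $B$ gives the limit at infinity and completes (i). Jensen's inequality yields the first claim in (iii). If both success functions are concave in own effort, then $P_A(x)\le G(x)$ and $P_B(1/x)\le1-G(x)$, so both are equalities.\hfill$\square$

\section{Proofs for Section~\ref{sec:eq}}

\subsection*{Proof of Lemma~\ref{lem:sig}}

This fact is known. We include a proof by the spectral induction used by Shenfeld and van Handel (2019) and Br\"and\'en and Huh (2020).

For $d=2$ the Hessian is $\mathbf 1\mathbf 1^\top-I$, and the claim holds. Let $d\ge3$. Let $H$ be the Hessian of $\sigma_d$, and let $H_t$ be that of $\partial_t\sigma_d=\sigma_{d-1}(\phi_{-t})$. By Euler's identity, $w^\top H_t\phi=(d-2)(Hw)_t$ and $\sum_t\phi_tH_t=(d-2)H$. By induction, $H_t$ has one positive and $n-2$ negative eigenvalues on the coordinates other than $t$. It therefore satisfies the reverse Cauchy--Schwarz inequality
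\[
w^\top H_tw\le\frac{(w^\top H_t\phi)^2}{\phi^\top H_t\phi}=(d-2)\frac{(Hw)_t^2}{(H\phi)_t},
\]
with equality only if $w_{-t}$ is a multiple of $\phi_{-t}$.

Multiplying by $\phi_t$ and summing gives $H\preceq HDH$, where $D=\operatorname{diag}(\phi_t/(H\phi)_t)$. Thus $Q=D^{1/2}HD^{1/2}$ satisfies $Q\preceq Q^2$ and has no eigenvalue in $(0,1)$. The matrix $Q$ is nonnegative and irreducible, and it fixes the positive vector $D^{-1/2}\phi$. By the Perron--Frobenius theorem, $1$ is its largest eigenvalue and is simple. Hence $H$ has exactly one positive eigenvalue.

If $Hw=0$, the summed inequality is an equality at $w$, and so is each of its terms. Then $w_{-t}$ is a multiple of $\phi_{-t}$ for every $t$. As $n\ge3$, $w$ is a multiple of $\phi$, and $H\phi\ne0$ forces $w=0$.\hfill$\square$

\section{Proofs for Section~\ref{sec:disc}}

\subsection*{Proof of Lemma~\ref{lem:rule}}

Suppose the conclusion fails. Then fixing outcomes never reduces $A$'s winning condition to ``$s$ or ($t$ and $u$)''. Nor does it reduce it to ``$s$ and ($t$ or $u$)'', which is the same pattern for $B$. We write $S-s+t$ for $(S\setminus\{s\})\cup\{t\}$.

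\emph{Step 1.} Let $S$ be minimal winning and $t\notin S$. Say that $t$ \emph{fits} $S$ if $S-s+t$ wins for some $s\in S$. We claim that $S-s+t$ is then minimal winning for every $s\in S$.

For distinct $s,s'\in S$, give $A$ the battles in $S-s-s'$ and give $B$ those outside $S+t$. If $S-s+t$ won and $S-s'+t$ lost, $A$'s condition would be ``$s'$ and ($s$ or $t$)''. So all these exchanges win. If $S-s-s'+t$ won, the condition would be ``$t$ or ($s$ and $s'$)''. Since $S-s$ also loses, the exchanges are minimal.

\emph{Step 2.} We claim that every $t\notin S$ fits $S$. If not, choose minimal winning sets $S,S'$ and a battle $t\in S'\setminus S$ that does not fit $S$, with $|S'\setminus S|$ as small as possible. This is possible because each battle lies in a minimal winning set. Pick $s\in S\setminus S'$.

If some $u\in S'\setminus S$ fitted $S$, then $S''=S-s+u$ would be minimal winning, with $|S'\setminus S''|<|S'\setminus S|$. By Step 1, $t$ would not fit $S''$, because $S''-u+t=S-s+t$ loses. This contradicts the choice of $S$. So $S-s+u$ loses for every $u\in S'\setminus S$.

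Take a minimal $R\subseteq S'\setminus S$ for which $(S-s)\cup R$ wins. One exists because $(S-s)\cup(S'\setminus S)$ contains $S'$, and it has at least two elements $u,u'$. Give $A$ the battles in $(S-s)\cup(R-u-u')$, leave $s,u,u'$ open, and give $B$ the rest. Then $A$'s condition is ``$s$ or ($u$ and $u'$)'', a contradiction.

By repeated exchanges, every set of size $|S|$ is minimal winning. The rule is therefore a quota rule.\hfill$\square$

\subsection*{Proof of Proposition~\ref{pro:dyn}}

Residual quotas are no larger than the original ones. Since \eqref{eq:H} passes to subsets of $T$, every residual contest satisfies the hazard condition. Complete the stated strategies by using equal shares whenever a remaining fund is zero.

For a history $h$ and remaining funds $(w_A,w_B)$, let $V_h(w_A,w_B)$ be $A$'s winning probability if it wins each remaining battle $t$ independently with probability $p_{At}(w_A,w_B)$. We show by backward induction that the strategies form an equilibrium from $h$ with value $V_h$. This is clear if the contest is decided or only one battle remains. If exactly one fund is positive, its owner wins surely. If both are zero, there is no choice to make.

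Suppose both funds are positive, and consider any current rewards, leaving $(w_A',w_B')$. By induction, the payoff is the same as if each later battle $t$ were won with probability $p_{At}(w_A',w_B')$, whatever the current results. We have $p_{At}(\lambda w_A',\lambda w_B')=p_{At}(w_A',w_B')$ for $\lambda>0$, including at the boundary. So the payoff equals that of the residual contest under commitment when both managers spread their leftovers over the later battles in proportion to the saliences at $h$.

The current stage is thus the residual commitment game restricted to strategy sets that contain its salience profile. By Theorem~\ref{thm:main}, that profile is a saddle point, with value $V_h(w_A,w_B)$. This completes the induction.

On the equilibrium path the managers spend equal fractions of their funds, and these fractions are below one before the last cluster. The ratio of the funds therefore remains $k$. At the start, $V_h(W_A,W_B)$ is the value under commitment, and all Nash equilibria of a constant-sum game have the same value.\hfill$\square$

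\end{document}
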